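\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{slashed}
\newcommand{\br}{\mathrm{BR}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{A vector resonance that decays mainly to $t\bar tZ$ with all top partner pair channels open}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
A composite vector resonance is normally expected to decay into pairs of top partners once it is heavy enough to do so. Backovi\'c, Flacke, Jain and Lee found points of the two-site composite Higgs model, near the pair threshold, at which the neutral triplet $\rho_0$ decays instead to $t\bar tZ$ with a branching ratio of about $74\%$. We obtain a larger branching ratio with no restriction to the threshold region. An exact identity first shows that their mechanism requires a strongly reduced top Yukawa coupling, which is now excluded. Weak isospin then limits any singlet or triplet vector to $\br(t\bar tZ)\le1/4$ when electroweak breaking effects are small. The axial resonance in the $(\mathbf2,\mathbf2)$ of $SO(4)$ avoids both limits, because a selection rule forbids its decay to partner pairs and sends one neutral component to $t\bar tZ$ alone. Take the two-site model with $SO(5)$ gauged, a fully composite $t_R$ and a degenerate fourplet of partners. At leading order we find $\br(t\bar tZ)\ge83\%$ for every partner mass below half the resonance mass and for all gauge sector parameters. If the axial state is the only light vector, the branching ratio can exceed $95\%$ after electroweak and three-body decays are included. At our benchmark points the top Yukawa coupling is $98\%$ of its Standard Model value. All results are analytic.
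}

\maketitle

\section{Introduction}\label{sec:intro}

LHC limits on heavy vectors come mostly from decays into two Standard Model (SM) particles. They weaken if the vector can decay into vector-like top partners. The decay into a top quark and one partner $T$ is of particular interest, since it gives three boosted objects from which both new masses can be reconstructed~\cite{DKM,BCV,GL}.

This decay is usually important only in the window $m_t+m_T<m_V<2m_T$. Above it, partner pairs take over in the composite Higgs studies of Refs.~\cite{GL,LWX} and in the recent analysis of Ref.~\cite{Vig}. The CMS search for $Z'\to tT$ leaves out $m_{Z'}>2m_T$ for this reason~\cite{CMSZp}. Even inside the window, the signal is normally shared among final states with a $Z$, a Higgs boson and a $W$.

The closest earlier result is that of Backovi\'c, Flacke, Jain and Lee~\cite{BFJL}. In the two-site model~\cite{PW} they found numerically that $\rho_0\to t\,T_{f1}$ can exceed $\rho_0\to T_{f1}\bar T_{f1}$ above threshold, while the lightest partner $T_{f1}$ decays almost only to $tZ$. Their three benchmark points have $m_\rho\approx2m_{T_{f1}}$ and a quoted $\br(\rho_0\to t\bar tZ)\approx0.74$. Their mechanism does not suppress the decay into pairs of the charge $5/3$ partner.

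Here we ask whether $t\bar tZ$ can dominate the \emph{total} width when all partner pair channels are open and the top quark has SM-like couplings. We show that this fails for $\rho_0$ and succeeds for the axial resonance. The main results are Eqs.~\eqref{eq:mainI} and~\eqref{eq:mainII}.

Several ingredients are known. The two-site model with gauged $SO(5)$ is due to De Curtis, Redi and Tesi~\cite{DRT}. Effective descriptions of spin-1 resonances, including axial ones, were developed in Refs.~\cite{CMPR,MSS}. Their phenomenology appears in Refs.~\cite{Bar,NSS,Cal}, and weak doublet vectors in general in Ref.~\cite{CD}. Our fermion sector is that of Ref.~\cite{Hunter}. It is also known that two degenerate doublets contain one combination coupled only to the $Z$ and one coupled only to the Higgs~\cite{Atre}, and that nearly degenerate partners interfere~\cite{BBF}. To our knowledge, the resulting $t\bar tZ$ dominance and the bounds derived below are new.

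Section~\ref{sec:model} gives the limits on $\rho_0$, the axial models and their branching ratios, the constraints, and four benchmark points. Section~\ref{sec:pheno} treats production and signatures, and Section~\ref{sec:summary} concludes. The derivations are in Appendices~\ref{app:A} and~\ref{app:B}.

\section{A sample model: the axial resonance of a Composite Higgs Model}\label{sec:model}

We use the coset $SO(5)/SO(4)$ with decay constant $f$, and write $v=f\sin\theta=246\GeV$. The top Yukawa coupling in SM units is $\kappa_t$. Widths are computed at tree level and cascades in the narrow width approximation. SM masses are neglected in the kinematics of TeV-scale decays. As usual, QCD and electroweak radiation from the decay products is not counted as a separate channel. Two phase space factors recur:
\begin{equation}
F_1(r)=(1-r)^2\left(1+\tfrac r2\right),\qquad F_2(r)=(1+2r)\sqrt{1-4r}.
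\end{equation}
Here $r$ is the squared ratio of the partner mass to the vector mass. Both functions decrease from $1$ at $r=0$, and $F_1\ge81/128$ for $r\le1/4$.

\subsection{Limits on singlet and triplet resonances}\label{sec:limits}

Consider the model of Ref.~\cite{BFJL}, with real parameters and at leading order in $g/g_\rho$. There, the large $\rho_0tT_{f1}$ coupling arises because electroweak breaking places the physical $t_R$ mostly inside the fourplet of partners. Let $D_R$ be the probability of finding it there. Appendix~\ref{app:kt} gives an identity for $\kappa_t$, exact in $\theta$ and in all fermion mixings, which implies
\begin{equation}\label{eq:DR}
D_R\le\frac{1-\kappa_t\cos\theta}{\cos^2\theta}.
\end{equation}

Their point SP1 has $D_R\approx0.84$, and the identity gives $\kappa_t\approx0.06$. This agrees with the $ht\bar t$ couplings tabulated in Ref.~\cite{BFJL}, which lie between $0.03$ and $0.05$ at the three points, against $0.70$ in the SM. Higgs production with top quarks has since been observed, and $\kappa_t$ agrees with the SM at the $10\%$ level~\cite{ATLASH,CMSH}. The three points are therefore excluded.

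Other parameter values do not help much. Assume $\kappa_t\ge0.75$, $\sin^2\theta\le0.1$ and a fourplet mass $M_4\ge1\TeV$. For all values of the remaining parameters, Appendix~\ref{app:ratio} gives
\begin{equation}\label{eq:ratio}
\frac{\sum_n\Gamma(\rho_0\to t\bar T_n+\bar tT_n)}{\Gamma(\rho_0\to X_{5/3}\bar X_{5/3})}\le\frac{0.65}{F_2(M_4^2/m_\rho^2)} .
\end{equation}
The sum runs over all partners of charge $2/3$. The right side is below one for $m_\rho\ge2.3M_4$.

A second limit does not depend on the model. Let $v\to0$ at fixed heavy masses and widths, and let the $Z$ be longitudinal, as it is unless dipole operators drive the partner decays. For a neutral singlet or triplet $V$ of zero hypercharge, Appendix~\ref{app:iso} shows that
\begin{equation}\label{eq:quarter}
\Gamma(t\bar tZ)=\Gamma(t\bar th)\le\tfrac12\Gamma(tbW),\qquad\text{so}\qquad\br(V\to t\bar tZ)\le\tfrac14 .
\end{equation}
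This is the $1:1:2$ pattern familiar from singlet partners~\cite{PPP}, now for the whole cascade and for any intermediate states. The same argument shows that a neutral member of any one multiplet can exceed $\br(t\bar tZ)=1/2$ only if it has $T_L^3=\pm1/2$. We therefore turn to a weak doublet vector.

\subsection{Symmetries and particle content}\label{sec:content}

Let $U$ be the Goldstone matrix. The broken and unbroken parts of its gauged Maurer--Cartan form are $d_\mu$ and $E_\mu$, and $\nabla_\mu$ is the covariant derivative built from $E_\mu$~\cite{PWrev}. The Goldstone bosons $\pi^i$, $i=1,\dots,4$, form a fourplet of $SO(4)$. Of these, $\pi^{1,2}$ are the longitudinal $W$ bosons, $\pi^3$ is the longitudinal $Z$, and $\pi^4=h$.

The right-handed top is a fully composite singlet. The partners form a Dirac fourplet $\Psi^i$, which contains the doublets $(T,B)$ and $(X_{5/3},X_{2/3})$. The axial resonance $a^i_\mu$ is also a fourplet. The states we need are, up to a phase,
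\begin{equation}
a_0\equiv a^3,\qquad T_Z\equiv\Psi^3=\frac{T+X_{2/3}}{\sqrt2}.
\end{equation}
With the elementary doublet $q_L$ embedded in an incomplete fiveplet $Q_L$, the Lagrangian is
\begin{align}\label{eq:L}
\mathcal L={}&\mathcal L_{\rm elem}+\frac{f^2}4d^i_\mu d^{i\mu}+\bar\Psi(i\slashed\nabla-M)\Psi+\bar t_Ri\slashed Dt_R-\frac14a^i_{\mu\nu}a^{i\mu\nu}+\frac{m_a^2}2a^i_\mu a^{i\mu}\nonumber\\
&+\Big[i\,(c\,a^i_\mu+c_d\,d^i_\mu)\bar\Psi^i_R\gamma^\mu t_R+y_1f(\bar Q_LU)_5\,t_R+y_4f(\bar Q_LU)_i\Psi^i_R+{\rm h.c.}\Big],
\end{align}
where $a_{\mu\nu}=\nabla_\mu a_\nu-\nabla_\nu a_\mu$. From now on $r=M^2/m_a^2<1/4$, so that all pair channels are open.

The top mass comes from $y_1$. The independent coupling $y_4$ splits the fourplet, and we take it small. For $y_4=0$ the fourplet is degenerate at tree level and has no mass mixing with the top. Then $m_t=y_1f\sin\theta/\sqrt2$, and
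\begin{equation}\label{eq:kappa}
\kappa_t=\kappa_V=\cos\theta .
\end{equation}
We complete the vector sector in two ways.

\paragraph{Model I: two sites.} The whole of $SO(5)$ is gauged on the composite site with coupling $g_\rho$~\cite{DRT}, and $(\Psi_R,t_R)$ is a fiveplet of this group. Besides $a$, there are six lighter vectors $\rho$ in the adjoint of $SO(4)$. In terms of $z=m_\rho^2/m_a^2\in(0,1)$ the couplings are fixed:
\begin{equation}\label{eq:match}
|c|=\frac{g_\rho}{\sqrt2},\qquad|c_d|=\frac z{\sqrt2},\qquad f^2=\frac{2z(1-z)m_a^2}{g_\rho^2}.
\end{equation}
The gauge sector of Ref.~\cite{BFJL} is the limit $m_a\to\infty$ at fixed $m_\rho$.

\paragraph{Model II: one light vector.} All other vectors are heavier than $a$, and $c$ and $c_d$ are free, as in the single-resonance models of Ref.~\cite{GL}. We add the kinetic mixing
\begin{equation}\label{eq:mix}
\mathcal L_{\rm mix}=-\frac k2\,a^{i\mu\nu}\mathcal F^i_{\mu\nu}.
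\end{equation}
Here $\mathcal F_{\mu\nu}$ is the broken part of $U^\dagger(gW_{\mu\nu}^aT_L^a+g'B_{\mu\nu}T_R^3)U$.

In both models $a_0$ couples to light fermions like the $Z$, with a strength reduced by
\begin{equation}\label{eq:eps}
\epsilon=\frac{k\,g_Z\sin\theta}{\sqrt2},\qquad g_Z=\sqrt{g^2+g'^2},
\end{equation}
where $k=z/g_\rho$ in Model I.

\subsection{Summary of the interactions}\label{sec:int}

\paragraph{Selection rules.} Switch off $g$, $g'$, $y_1$ and $y_4$. The theory then has an exact $SO(5)$ symmetry, $\theta$ can be rotated away, and all amplitudes are $SO(4)$ invariant. Two rules follow, to all orders in the strong couplings and in $v/f$.
\begin{enumerate}
\item The element $-1$ of $SO(4)$ reverses the sign of $a$, $\Psi$ and $\pi$, and leaves $t_R$ and $\rho$ unchanged. Hence $a$ cannot decay to $\Psi\bar\Psi$, $t\bar t$, $\pi\pi$ or $\rho\rho$. Its only two-body decays are $\Psi\bar t_R$, the conjugate, and $\rho\pi$.
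\item The only invariant tensor with two fourplet indices is $\delta^{ij}$. The amplitudes for $a^i\to\Psi^j\bar t_R$, $\Psi^i\to t_R\pi^j$ and $a^i\to t_R\bar t_R\pi^j$ are therefore proportional to it.
\end{enumerate}
The first rule removes all pair channels at once, for any mass ratio. The second leaves a single fermionic cascade for $a_0$:
\begin{equation}
a_0\to\bar t\,T_Z+t\,\bar T_Z\to t\bar tZ .
\end{equation}
The two widths are
\begin{equation}\label{eq:widths}
\Gamma_{tT}=\frac{c^2m_a}{4\pi}F_1(r),\qquad\Gamma(T_Z\to tZ)=\frac{c_d^2M^3}{16\pi f^2}\equiv\gamma M .
\end{equation}

\paragraph{Splitting of the fourplet.} A small breaking of $SO(4)$ can matter when it competes with the partner width. If $T$ and $X_{2/3}$ differ in mass by $\Delta m\ll M$, the state $T_Z$ oscillates into $\Psi^4$, which decays to $th$. The fraction of cascades that end in $t\bar tZ$ is (Appendix~\ref{app:osc})
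\begin{equation}\label{eq:PZ}
P_Z=\frac12+\frac12\,\frac{\sqrt{\Gamma_T\Gamma_X}\;\bar\Gamma}{\Delta m^2+\bar\Gamma^2},\qquad\bar\Gamma=\frac{\Gamma_T+\Gamma_X}2 .
\end{equation}
A degenerate fourplet has $\Gamma_T=\Gamma_X=\gamma M$ and $P_Z=1$. For $|\Delta m|\gg\bar\Gamma$ the fraction falls to $1/2$.

The coupling $y_4$ raises the mass of $T$ by $y_4^2f^2/2M$. Hypercharge loops act in the opposite direction, and raise the mass of $X_{2/3}$ relative to $T$ by roughly $(g'^2/2\pi^2)M\ln(\Lambda/M)$ for a cutoff $\Lambda$. For $M=1.8\TeV$, either $y_4f\approx0.2\TeV$ or a logarithm of order one gives $|\Delta m|\approx10\GeV$.

\paragraph{Branching ratio in Model I.} At leading order in $g/g_\rho$ the only competing two-body decay is $a_0\to\rho\pi$. Appendix~\ref{app:I} gives
\begin{equation}\label{eq:rhopi}
\Gamma(a_0\to\rho\pi)=\frac{g_\rho^2m_a}{128\pi}\,p(z),\qquad p(z)=(1-z)^2(1+10z+z^2)<2.02 .
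\end{equation}
The coupling $g_\rho$ cancels in the ratio to $\Gamma_{tT}$. Using $F_1\ge81/128$, we obtain
\begin{equation}\label{eq:mainI}
\boxed{\;\br(a_0\to t\bar tZ)=P_Z\left[1+\frac{p(z)}{16F_1(r)}\right]^{-1}\ge0.83\,P_Z\;}
\end{equation}
for all $M<m_a/2$ and all $0<z<1$. For $z\ge0.7$ the bound rises to $0.92P_Z$. Even $P_Z=1/2$ leaves the branching ratio well above the limit~\eqref{eq:quarter}.

\paragraph{Branching ratio in Model II.} Now $\rho\pi$ is closed, and the competing two-body decays all come from electroweak mixing. At order $\epsilon^2$, and for any $\theta$, they are (Appendix~\ref{app:II})
\begin{align}
\Gamma(Zh)&=\frac{\epsilon^2\cos^2\theta\,m_a^3}{96\pi v^2},\qquad\Gamma(W^+W^-)=\frac{\epsilon^2c_w^2m_a^3}{48\pi v^2},\label{eq:bos}\\
\Gamma(\text{SM fermions})&=\frac{\epsilon^2g_Z^2m_a}{24\pi}\left(6-12s_w^2+16s_w^4\right),\label{eq:ferm}\\
\Gamma(\Psi\bar\Psi)&=\frac{\epsilon^2g_Z^2m_a}{4\pi}F_2(r)\left(\frac{1+\cos^2\theta}2-2s_w^2+\frac{34}9s_w^4\right).\label{eq:pair}
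\end{align}
Here $s_w$ and $c_w$ are the sine and cosine of the weak angle.

The selection rules also allow the three-body decay $a_0\to\Psi\bar\Psi\pi$, which is not suppressed by $\epsilon$. Appendix~\ref{app:three} bounds it by
\begin{equation}\label{eq:d3}
\frac{\Gamma(\Psi\bar\Psi\pi)}{\Gamma_{tT}}\le\delta_3\equiv\frac{10\gamma}{3\pi}\,x^2\left(1-\frac1{x^2}\right)^{9/2},\qquad x=\frac{m_a}M-1 .
\end{equation}
We add these widths, using $s_w^2=0.23$, $g_Z^2=0.55$, $\cos\theta\le1$ and $F_2\le1$. The result is
\begin{equation}\label{eq:mainII}
\boxed{\;\br(a_0\to t\bar tZ)\ge P_Z\left[1+\delta_3+\frac{\epsilon^2}{c^2F_1(r)}\left(1.75\,\frac{m_a^2}{\mathrm{TeV}^2}+0.79\right)\right]^{-1}.\;}
\end{equation}
At any fixed masses the bracket tends to one for small $\epsilon/c$ and $\gamma$. For a degenerate fourplet the branching ratio can thus be arbitrarily close to one at any distance above the pair threshold.

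\subsection{Collider constraints}\label{sec:constraints}

\paragraph{Higgs couplings.} By Eq.~\eqref{eq:kappa} the only tree-level deviation at $y_4=0$ is the universal factor $\cos\theta$. It is about $0.98$ for $f\approx1.2\TeV$, which is compatible with the measurements~\cite{ATLASH,CMSH}. In contrast to Eq.~\eqref{eq:DR}, the coupling that produces the signal does not enter $\kappa_t$.

\paragraph{Electroweak precision tests.} For $y_4=0$ there is no fermion mixing to shift the $Z$ and $W$ couplings of $t$ and $b$. In Model II as written, tree-level oblique corrections are of order $\epsilon^2m_W^2/m_a^2$. If Eq.~\eqref{eq:mix} descends from a mass mixing, it comes with the term $-k^2\mathcal F^2/4$, which gives $\hat S=-c_w^2\epsilon^2$. In such a completion, $\epsilon\gtrsim0.04$ needs a compensating positive contribution, for example from heavier vectors. Loop contributions and the Higgs potential depend on physics at the cutoff, and we do not compute them.

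\paragraph{Direct searches.} Pair production excludes individual partners up to about $1.5$--$1.6\TeV$~\cite{ATLAST,Vig}. We choose $M=1.8\TeV$, but have not recast these searches for a complete fourplet. The dilepton rate of $a_0$ is $\epsilon^4\Gamma_{\rm SSM}/\Gamma_a$ times that of a sequential $Z'$ of the same mass, with $\Gamma_{\rm SSM}\approx0.03\,m_a$. This factor is below $3\times10^{-5}$ at our points. The $\rho$ states of Model I are subject to their own searches, which we do not analyse.

\subsection{Benchmark points}\label{sec:bench}

Table~\ref{tab:bp} evaluates the formulas at four points. Point I belongs to Model I, with $g_\rho=2.5$ and $z=0.7$. Points IIa--IIc belong to Model II. Point IIb has a larger production rate, and point IIc lies well above threshold.

All four points exceed the $74\%$ of Ref.~\cite{BFJL}, also with a $10\GeV$ splitting of the fourplet. At the Model II points, two-body decays to partner pairs make up less than $0.2\%$ of the width.

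\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & I & IIa & IIb & IIc\\ \hline
$m_a$ [TeV] & 4.5 & 4.0 & 4.0 & 5.4\\
$f$ [TeV] & 1.17 & 1.25 & 1.25 & 1.25\\
$c$ & 1.77 & 1.5 & 1.5 & 1.5\\
$\epsilon$ & 0.031 & 0.05 & 0.10 & 0.05\\
$\gamma$ & 0.012 & 0.05 & 0.05 & 0.05\\ \hline
$m_a/M$ & 2.5 & 2.2 & 2.2 & 3.0\\
$\kappa_t$ & 0.98 & 0.98 & 0.98 & 0.98\\
$\Gamma_a/m_a$ & 0.20 & 0.13 & 0.15 & $\le0.17$\\
$\br(t\bar tZ)/P_Z$ & 0.94 & $\ge0.95$ & $\ge0.84$ & $\ge0.88$\\
$P_Z$ for $|\Delta m|=10\GeV$ & 0.91 & 0.99 & 0.99 & 0.99\\ \hline
\end{tabular}
\caption{Benchmark points with $M=1.8\TeV$. The last row uses $\Gamma_T=\Gamma_X=\gamma M$.}
\label{tab:bp}
\end{table}

\section{Collider phenomenology}\label{sec:pheno}

\subsection{Production rate}

A doublet vector couples to light quark currents only after electroweak breaking. Its Drell--Yan rate is therefore small, as noted in Ref.~\cite{NSS}. By Section~\ref{sec:limits}, this suppression is unavoidable for a single multiplet if $t\bar tZ$ is to dominate as $v\to0$. In the narrow width approximation,
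\begin{equation}
\sigma(pp\to a_0\to t\bar tZ)=\epsilon^2\,\sigma(pp\to Z'_{\rm SSM})\,\br(a_0\to t\bar tZ).
\end{equation}

The larger branching ratio can make up for the suppression. Compare $a_0$ with a $\rho_0$ of the same mass whose coupling to left-handed light quarks is $g^2T_L^3/g_\rho$, with $g_\rho=3.5$. The ratio of partonic cross sections is
\begin{equation}
\frac{\epsilon^2g_Z^2\left[(T_L^3-Qs_w^2)^2+Q^2s_w^4\right]}{(g^2/2g_\rho)^2}=
\begin{cases}21.6\,\epsilon^2&(u\bar u),\\27.8\,\epsilon^2&(d\bar d).\end{cases}
\end{equation}
The ratio of hadronic rates from light quarks lies between these values for any parton densities.

For small $v/f$, Appendix~\ref{app:iso} gives $\br(\rho_0\to t\bar tZ)\le1/(4+16F_2)$. With $P_Z\approx1$, points IIa, IIb and IIc therefore yield at least about $0.7$, $2.5$ and $0.9$ times the \emph{largest} $t\bar tZ$ rate that such a $\rho_0$ can have at the same vector and fourplet masses.

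\subsection{Final states}

Both vertices of the cascade involve $t_R$, as do the dominant couplings at the points of Ref.~\cite{BFJL}. The reconstruction proposed there, in the plane of the $tZ$ and $t\bar tZ$ masses, applies to $a_0$ as well. Their efficiencies were obtained for a $2\TeV$ vector and a $1\TeV$ partner and cannot be used at our masses. We have done no event simulation and do not quote a discovery luminosity.

The companion channels identify the multiplet. A singlet or triplet that gives $t\bar tZ$ must give as many $t\bar th$ events and at least twice as many $tbW$ events. For $a_0$, the ratio of $t\bar th$ to $t\bar tZ$ is $(1-P_Z)/P_Z$, and $tbW$ is absent at leading order. The state $a^4$ decays to $t\bar th$ but does not mix with the $Z$. The charged states mix with the $W$ and decay to $t\bar tW^\pm$, so a resonance in that channel is predicted at almost the same mass.

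\section{Summary and discussion}\label{sec:summary}

A vector resonance can decay mainly to $t\bar tZ$ with all top partner pair channels open and with an SM-like top quark. For the axial resonance this follows from $SO(4)$ alone. In the two-site model with gauged $SO(5)$, the leading-order branching ratio is at least $0.83P_Z$ throughout the region above the pair threshold. When the axial state is the only light vector, it can approach $P_Z$. The triplet cannot do the same: Eq.~\eqref{eq:DR} ties its single-partner decay to the top Yukawa coupling, and Eq.~\eqref{eq:quarter} limits it to $1/4$ when electroweak breaking effects are small.

The mechanism has three conditions. The right-handed top must be composite. There must be no other light state, such as a singlet partner, that opens further strong decays. Finally, $P_Z\approx1$ requires the fourplet splitting to be smaller than its width, and hence $y_4\ll y_1$. Without the last condition the signal is shared between $t\bar tZ$ and $t\bar th$, although the pair channels stay suppressed.

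Searches for $Z'\to tT$ thus have reason to cover $m_{Z'}>2m_T$. Their reach in that region, including finite width effects, remains to be determined by simulation.

\appendix

\section{Bounds on singlet and triplet resonances}\label{app:A}

We use the standard width of a vector of mass $m$ into two fermions with real chiral couplings $g_{L,R}$:
\begin{equation}\label{eq:gen}
\Gamma=\frac{N_cm}{24\pi}\lambda^{1/2}(1,r_1,r_2)\left[(g_L^2+g_R^2)\left(1-\frac{r_1+r_2}2-\frac{(r_1-r_2)^2}2\right)+6g_Lg_R\sqrt{r_1r_2}\right].
\end{equation}
Here $r_i=m_i^2/m^2$ and $\lambda$ is the K\"all\'en function.

\subsection{The top Yukawa coupling}\label{app:kt}

Let $\psi_\pm=(T\pm X_{2/3})/\sqrt2$, $\mu_L=y_Lf/\sqrt2$ and $\mu_R=y_Rf$. In the basis $(t,\psi_+,\psi_-,\tilde T)$, labelled $(0,+,-,1)$, the mass matrix of Ref.~\cite{BFJL} is
\begin{equation}
\mathcal M=\begin{pmatrix}
0&\mu_L&\mu_L\cos\theta&-\mu_L\sin\theta\\
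0&M_4&0&0\\
\mu_R\sin\theta&0&M_4&0\\
\mu_R\cos\theta&0&0&M_1
\end{pmatrix}.
\end{equation}
Let $w$ and $u$ be the unit vectors of the physical $t_L$ and $t_R$. They obey $\mathcal Mu=m_tw$ and $\mathcal M^Tw=m_tu$, and $D_R=u_+^2+u_-^2$.

That partner mixing changes $\kappa_t$ is well known~\cite{AG}. Here the effect has a closed form. Comparing entries shows that $\partial_\theta\mathcal M=N_L\mathcal M+\mathcal MN_R$, with
\begin{align}
N_L&={\rm diag}(0,\,0,\,\tan\theta,\,-\cot\theta),\nonumber\\
N_R&={\rm diag}(\cot\theta-\tan\theta,\,0,\,-\tan\theta,\,\cot\theta).
\end{align}
Hence $\partial_\theta m_t=w^T(\partial_\theta\mathcal M)u=m_t(w^TN_Lw+u^TN_Ru)$. Since $\kappa_t=\sin\theta\,\partial_\theta\ln m_t$,
\begin{equation}\label{eq:identity}
\kappa_t=\cos\theta\,(1-D_R-w_1^2)-\frac{\sin^2\theta}{\cos\theta}\,(u_0^2+u_-^2-w_-^2).
\end{equation}
The last bracket is at least $-1$. Therefore $\kappa_t\le1/\cos\theta-D_R\cos\theta$, which is Eq.~\eqref{eq:DR}.

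At SP1, $\mu_R=8.08\TeV$, $M_4=1\TeV$, $M_1=20\TeV$ and $\sin\theta\approx0.30$. The left mixing is small, so
\begin{equation}
u\propto\left(1,\,0,\,-\frac{\mu_R\sin\theta}{M_4},\,-\frac{\mu_R\cos\theta}{M_1}\right)\approx(1,\,0,\,-2.42,\,-0.39).
\end{equation}
This gives $D_R\approx0.84$ and $\kappa_t\approx0.06$.

\subsection{Single and pair decays of $\rho_0$}\label{app:ratio}

For $g_\rho\gg g$ we can write $\rho_0=\alpha\rho_L^3+\beta\rho_R^3$. The degeneracy of these two fields is lifted by a matrix proportional to $g^2nn^T+g'^2n'n'^T$. Here $n=(\cos^2\frac\theta2,\sin^2\frac\theta2)$, and $n'$ has the two entries exchanged. All elements of this matrix are positive and $\rho_0$ is its heavier eigenstate, so we may take $\alpha,\beta\ge0$.

The coupling of $\rho_0$ to $X_{5/3}$ is vector-like and equals $g_\rho(\alpha+\beta)/2$. In the charge $2/3$ sector it is $g_\rho(\alpha-\beta)\tau/2$, where $\tau$ exchanges $\psi_+$ with $\psi_-$ and annihilates the other two states. By completeness, the squared matrix elements of $\tau$ between the top and all its partners sum to $\langle\tau^2\rangle-\langle\tau\rangle^2$. For $t_R$ this is at most $D_R$. For $t_L$, with $S=w_+^2+w_-^2$, it is
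\begin{equation}
D_L=S-4w_+^2w_-^2=S(1-S)+(w_+^2-w_-^2)^2\le\tfrac14+2(w_+-w_-)^2 .
\end{equation}
Equation~\eqref{eq:gen}, with $F_1\le1$ and $|\alpha-\beta|\le\alpha+\beta$, now bounds the ratio in Eq.~\eqref{eq:ratio} by $(D_L+D_R)/F_2$.

For $\kappa_t\ge0.75$ and $\sin^2\theta\le0.1$, Eq.~\eqref{eq:DR} gives $D_R\le0.321$. The $+$ and $-$ components of $\mathcal M^Tw=m_tu$ combine to
\begin{equation}
w_--w_+\cos\theta=\frac{m_t}{M_4}(u_--u_+\cos\theta).
\end{equation}
For $M_4\ge1\TeV$ it follows that
\begin{equation}
|w_+-w_-|\le1-\cos\theta+\frac{m_t}{M_4}\sqrt{2D_R}\le0.191 .
\end{equation}
Thus $D_L\le0.323$ and $D_L+D_R<0.65$. Finally, $F_2(1/2.3^2)=0.68$.

\subsection{Weak isospin}\label{app:iso}

As $v\to0$, amplitudes are $SU(2)_L\times U(1)_Y$ invariant, and longitudinal vector bosons can be replaced by Goldstone bosons. The neutral Higgs component is $\phi^0=(h+i\pi^3)/\sqrt2$.

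Fix the momenta and the helicities of $t$ and $\bar t$. Let $A$ and $A'$ be the amplitudes for emitting $\phi^0$ and $\phi^{0*}$. Up to phases, the amplitudes for $h$ and $Z$ are $(A\pm A')/\sqrt2$. Their moduli can differ only if both $A$ and $A'$ are nonzero.

The two final states differ by one unit of $T_L^3$. A neutral vector from one multiplet and its conjugate contains only the weights $T_L^3=\pm t_3$. Both amplitudes can therefore be nonzero only if $|t_3|=1/2$. In every other case $\Gamma(t\bar tZ)=\Gamma(t\bar th)$, and $\br(t\bar tZ)\le1/2$.

For a singlet or triplet with $T_L^3=0$, exactly one of the two quarks must belong to a doublet. That doublet and the Higgs doublet are then in the isospin state $(|\!\uparrow\downarrow\rangle\mp|\!\downarrow\uparrow\rangle)/\sqrt2$. One term contains $t_L$ and a neutral boson, and the other contains $b_L$ and a charged boson. Their rates are equal. Decays involving $b_R$ can only add to $tbW$. This proves Eq.~\eqref{eq:quarter}.

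For $\rho_0$ in the two-site model at $v\to0$, measure widths in units of $g_\rho^2m_\rho/32\pi$. Let $s_L$ and $c_L$ describe the mixing of $q_L$ with $(T,B)$. The channels $tT$ and $bB$ together have width $Y=4s_L^2c_L^2F_1\le1$, of which at most a quarter is $t\bar tZ$. Pairs of $X_{5/3}$ and $X_{2/3}$ have width $4F_2$. Hence
\begin{equation}
\br(\rho_0\to t\bar tZ)\le\frac{Y/4}{Y+4F_2}\le\frac1{4+16F_2}.
\end{equation}

\section{Details of the axial models}\label{app:B}

In unitary gauge, with $\theta_h=\theta+h/f$, $b=1,2,3$ and a suitable choice of signs,
\begin{equation}\label{eq:d}
d^b_\mu=\frac{\sin\theta_h}{\sqrt2}\left(gW^b_\mu-g'B_\mu\delta^{b3}\right),\qquad d^4_\mu=\frac{\sqrt2}f\partial_\mu h .
\end{equation}
Thus $d^3_\mu$ is proportional to $Z_\mu$. For $y_4=0$, the only two-body decay of $T_Z$ is therefore $tZ$, for any $\theta$.

At high energy $d^i_\mu\simeq\sqrt2\,\partial_\mu\pi^i/f$. On shell, the $c_d$ vertex is then a chiral Yukawa coupling of size $y=\sqrt2c_dM/f$, with width $y^2M/32\pi$. The width $\Gamma_{tT}$ follows from Eq.~\eqref{eq:gen} with $g_R=c$, $g_L=0$ and a factor two for the conjugate channel. This gives Eq.~\eqref{eq:widths}.

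\subsection{The two-site model with gauged $SO(5)$}\label{app:I}

Let $A_\mu$ be the composite gauge field, with generators normalised to $\Tr\,T^AT^B=\delta^{AB}$. Choose the gauge in which the field that breaks $SO(5)$ on the second site is constant. The Lagrangian of Ref.~\cite{DRT} becomes
\begin{equation}\label{eq:twosite}
\mathcal L=-\frac1{4g_\rho^2}\Tr A_{\mu\nu}A^{\mu\nu}+\frac{f_1^2}4\Tr(A_\mu-E_\mu-d_\mu)^2+\frac{f_2^2}4A^i_\mu A^{i\mu}.
\end{equation}
Substitute $A=E+zd+g_\rho(\rho+a)$ with $z=f_1^2/(f_1^2+f_2^2)$. The cross term $a\cdot d$ cancels, and the last two terms become $\frac12m_\rho^2\rho^2+\frac12m_a^2a^2+\frac14f^2d^2$, with
\begin{equation}
m_\rho^2=\tfrac12g_\rho^2f_1^2,\qquad m_a^2=\tfrac12g_\rho^2(f_1^2+f_2^2),\qquad f^2=zf_2^2 .
\end{equation}
The broken generator $\hat T^i$ connects $\Psi^i_R$ and $t_R$ with a matrix element of modulus $1/\sqrt2$. The fiveplet kinetic term therefore gives the couplings in Eq.~\eqref{eq:match}.

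Before the substitution, Eqs.~\eqref{eq:d} and~\eqref{eq:twosite} give a $Z$--$a_0$ element of the mass matrix of size $g_\rho f_1^2g_Z\sin\theta/(2\sqrt2)$. Dividing by $m_a^2$ gives the mixing angle~\eqref{eq:eps}, with $k=z/g_\rho$.

To find the $a\rho\pi$ vertex, set $g=g'=0$ and work to first order in $\pi$. Then $E=0$ and $zd_\mu=\partial_\mu\omega$, with $\omega=\sqrt2z\,\pi^i\hat T^i/f$. A gauge transformation removes this piece from the Yang--Mills term. In the mass terms it shifts $\rho$ by $\pm i[\omega,a]$ and $a$ by $\pm i[\omega,\rho]$. The complete vertex is therefore
\begin{equation}
\mathcal L_{a\rho\pi}=\pm(m_a^2-m_\rho^2)\,\Tr\big(a_\mu\,i[\omega,\rho^\mu]\big).
\end{equation}
Up to a phase, the amplitude for $a^i\to\rho^A\pi^j$ is $\mu\,(t^A)_{ij}\,\varepsilon_a\cdot\varepsilon_\rho^*$. Here $t^A$ are the fourplet generators, and
\begin{equation}
\mu^2=\frac{2z^2(1-z)^2m_a^4}{f^2}=g_\rho^2z(1-z)m_a^2 .
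\end{equation}
The group factor is $\sum_At^At^A=3/2$, and the polarisation sum is $2+(1+z)^2/4z$. Averaging over the three initial polarisations,
\begin{equation}
\Gamma(a_0\to\rho\pi)=\frac{1-z}{16\pi m_a}\cdot\frac13\cdot\frac32\,\mu^2\,\frac{1+10z+z^2}{4z},
\end{equation}
which is Eq.~\eqref{eq:rhopi}.

Since $p'(z)=4(1-z)(2-7z-z^2)$, the maximum of $p$ on $(0,1)$ is at $z=(\sqrt{57}-7)/2$, where $p=2.011$. Then $p/16F_1<0.2$, which proves Eq.~\eqref{eq:mainI}. For $z\ge0.7$ we have $p\le0.765$.

\subsection{Electroweak decays in Model II}\label{app:II}

In unitary gauge $\mathcal F^4_{\mu\nu}=0$ and $\mathcal F^b_{\mu\nu}=\sin\theta_hK^b_{\mu\nu}/\sqrt2$, where $K^b_{\mu\nu}=gW^b_{\mu\nu}-g'B_{\mu\nu}\delta^{b3}$. On the first three components of a fourplet, $\nabla_\mu$ acts as an adjoint derivative with connection $(gW^b_\mu+g'B_\mu\delta^{b3})/2$. Integrating Eq.~\eqref{eq:mix} by parts gives the coupling $k\,a_0^\nu\nabla^\mu\mathcal F^3_{\mu\nu}$, with
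\begin{equation}
\nabla^\mu\mathcal F^3_{\mu\nu}=\frac{\sin\theta_h}{\sqrt2}\left(\partial^\mu K^3_{\mu\nu}+\frac{g^2}2\varepsilon^{3bc}W^{b\mu}W^c_{\mu\nu}\right)+\frac{\cos\theta_h}{\sqrt2f}\,\partial^\mu h\,K^3_{\mu\nu}.
\end{equation}
At first order in $k$ we may use the gauge field equations,
\begin{equation}
\partial^\mu K^3_{\mu\nu}=-g^2\varepsilon^{3bc}W^{b\mu}W^c_{\mu\nu}-g_Z^2J^Z_\nu ,
\end{equation}
where $g_ZJ^Z_\nu$ is the derivative of the matter Lagrangian with respect to $Z^\nu$. The terms relevant for two-body decays are
\begin{equation}\label{eq:eff}
\mathcal L=\epsilon\,a_0^\nu\left(-g_ZJ^Z_\nu-\frac{gc_w}2\varepsilon^{3bc}W^{b\mu}W^c_{\mu\nu}+\frac{\cos\theta}v\,\partial^\mu h\,Z_{\mu\nu}\right).
\end{equation}

\paragraph{Bosons.} The leading amplitudes are of order $\epsilon m_a^2/v$. They contain one transverse vector and one Higgs or longitudinal vector. All other polarisations, and the $Z$ mass term inside $J^Z$, give amplitudes of at most order $\epsilon gm_a$. Their effect on the width is of relative order $m_Z^2/m_a^2$.

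For a massless scalar $\phi$ and vector $V$, a vertex $C\,a^\nu\partial^\mu\phi\,V_{\mu\nu}$ gives the amplitude $Cm_a^2/2$ for each of the two transverse polarisations. Its width is $C^2m_a^3/96\pi$. For $Zh$ we have $C=\epsilon\cos\theta/v$. For $WW$, the replacement $W^b_\mu\to\partial_\mu\pi^b/m_W$ gives the two channels $\pi^1W^2$ and $\pi^2W^1$, each with $|C|=\epsilon c_w/v$. This yields Eq.~\eqref{eq:bos}.

\paragraph{Fermions.} For one SM generation the squared chiral $Z$ charges, weighted by colour, sum to $2-4s_w^2+\frac{16}3s_w^4$. This yields Eq.~\eqref{eq:ferm}.

The $Z$ charge of the fourplet is $\cos^2\frac\theta2\,T_L^3+\sin^2\frac\theta2\,T_R^3-s_w^2Q$. Its values are
\begin{equation}
X_{5/3}:\ \tfrac12-\tfrac53s_w^2,\qquad B:\ -\tfrac12+\tfrac13s_w^2,\qquad T,\,X_{2/3}:\ \pm\tfrac12\cos\theta-\tfrac23s_w^2 .
\end{equation}
Summing their squares in Eq.~\eqref{eq:gen} yields Eq.~\eqref{eq:pair}.

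The $c_d$ term in $J^Z$ shifts the $a_0tT_Z$ coupling, and we absorb this shift in $c$. The mixing splits the axial multiplet by at most about $\epsilon^2m_a/2$. We assume that this is below $m_W$, as it is at all our points, so that no two-body decay inside the multiplet opens.

\subsection{The three-body decay}\label{app:three}

Switch off the elementary couplings in Model II, so that $\mathcal F=0$. Apart from the signal, the only three-body decay at tree level is then
\begin{equation}
a_0\to\bar T_Z\,t_R^*,\qquad t_R^*\to\Psi^j\pi^j,
\end{equation}
together with its conjugate.

Let $q$ be the momentum of the virtual top, $s=q^2$, and let $\ell$ be the momentum of the Goldstone boson. The spin sum on the $\Psi^j$ line contains $\slashed\ell\slashed p_\Psi\slashed\ell=(s-M^2)\slashed\ell$. The angular average replaces $\ell$ by $q\,(s-M^2)/2s$.

We multiply by the squared coupling $2c_d^2/f^2$, the two propagators $\slashed q/s$, the two-body phase space $(1-M^2/s)/8\pi$ and the measure $ds/2\pi$. The result is the spin sum $\slashed q$ of a fermion of mass $\sqrt s$, with weight
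\begin{equation}
\sigma(s)\,ds=\frac{c_d^2}{16\pi^2f^2}\left(1-\frac{M^2}s\right)^3ds=\frac\gamma{\pi M^2}\left(1-\frac{M^2}s\right)^3ds .
\end{equation}
Without interference, each $j$ contributes $\int\sigma(s)\Gamma_{tT}(s)\,ds$. Here $\Gamma_{tT}(s)$ is the two-body width for a top of mass $\sqrt s$.

A diagram and its conjugate lead to the same final state only for $j=3$. In that case interference at most doubles the contribution. With $s_\pm=(m_a\pm M)^2$, we therefore have
\begin{equation}
\Gamma(\Psi\bar\Psi\pi)\le5\int_{M^2}^{s_-}\sigma(s)\,\Gamma_{tT}(s)\,ds .
\end{equation}
For $r\le1/2$, the square bracket in Eq.~\eqref{eq:gen} decreases with $s$. The factor $\lambda^{1/2}$ equals its value at $s=0$ times $\sqrt{(1-s/s_-)(1-s/s_+)}$. Hence $\Gamma_{tT}(s)\le\Gamma_{tT}\sqrt{1-s/s_-}$.

Set $\eta=1-M^2/s_-$. On the integration range $(1-M^2/s)^3\le\eta^3$, and the square root integrates to $\frac23s_-\eta^{3/2}$. This proves Eq.~\eqref{eq:d3}.

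\subsection{A split fourplet}\label{app:osc}

At leading order in $v/M$, the states $T$ and $X_{2/3}$ have opposite $T_L^3$ and do not mix. Each decays to $t_R$ and a neutral Higgs component, one to $\phi^0$ and the other to $\phi^{0*}$. For small $y_4$, their decay couplings keep the relative sign that they have in the symmetric limit.

The decay of $a_0$ prepares the state $(T+X_{2/3})/\sqrt2$. At proper time $t$, its amplitudes for decay into a $Z$ and into a Higgs boson are
\begin{equation}
A_{Z,h}(t)=\frac12\left(\sqrt{\Gamma_T}\,e^{-im_Tt-\Gamma_Tt/2}\pm\sqrt{\Gamma_X}\,e^{-im_Xt-\Gamma_Xt/2}\right).
\end{equation}
Therefore
\begin{equation}
P_Z=\int_0^\infty|A_Z|^2dt=\frac12+\frac{\sqrt{\Gamma_T\Gamma_X}}2\int_0^\infty e^{-\bar\Gamma t}\cos(\Delta m\,t)\,dt ,
\end{equation}
which is Eq.~\eqref{eq:PZ}.

\end{document}
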